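\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\title{Loose Hamilton cycles in sparse hypergraphs and designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for $k\ge3$ and large $n$ divisible by $k-1$, an almost regular $k$-uniform hypergraph on $n$ vertices has a loose Hamilton cycle whenever its multigraph of pairs is an expander satisfying a polynomial mixing bound. The degree may be as small as $n^{\eps}$. The same method shows that every large Steiner system $S(2,k,n)$ has a loose Hamilton path, and it extends the Dirac-type theorem of Keevash, K\"uhn, Mycroft and Osthus to sparse hypergraphs. The main step is a perfect matching theorem for sparse hypergraphs with no space or divisibility barrier. Its proof uses a maximum principle for the number of matchings in place of regularity or absorption.
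\end{abstract}

\maketitle

\section{Introduction}

Dirac~\cite{Di} proved that minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge 3$ vertices. Most known analogues of this result for hypergraphs concern hosts which are dense or random. We ask what forces a Hamilton cycle in a hypergraph which is neither, such as a Steiner system.

A \emph{$k$-graph} $H$ has a vertex set $V$ and edges which are $k$-subsets of $V$. The \emph{degree} of a set of vertices is the number of edges containing it, and $\delta_{k-1}(H)$ is the least degree of a $(k-1)$-set. We write $d(u,v)$ for the degree of $\{u,v\}$, with $d(v,v)=0$, and put $d(A,B)=\sum_{u\in A,v\in B}d(u,v)$. We call $H$ \emph{linear} if $d(u,v)\le1$ for all $u,v$. A \emph{walk of length $j$} is a sequence $v_0,e_1,v_1,\dots,e_j,v_j$ in which $v_{i-1}$ and $v_i$ are distinct vertices of the edge $e_i$. It is a \emph{loose path} if its edges cover $j(k-1)+1$ vertices, and a \emph{loose cycle} if $v_0=v_j$ and they cover $j(k-1)$ vertices. A \emph{Hamilton} path or cycle is one which covers $V$.

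Keevash, K\"uhn, Mycroft and Osthus~\cite{KKMO}, and independently H\`an and Schacht~\cite{HS}, showed that $\delta_{k-1}(H)\ge(\frac1{2(k-1)}+o(1))n$ forces a loose Hamilton cycle. The case $k=3$ is due to K\"uhn and Osthus~\cite{KO}, and Han and Zhao~\cite{HZ} removed the error term. In these results every vertex has degree of order $n^{k-1}$. Our main theorem allows degrees as small as $n^\eps$, and its hypotheses involve only vertices and pairs.

\begin{theo}\label{main}
For all $k\ge3$ and $K,\gamma,\eps>0$ there exist $\xi>0$ and $n_0$ with the following property. Let $H$ be a $k$-graph on $n>n_0$ vertices such that, for some $D>0$,
\begin{itemize}
\item[(i)] every vertex has degree $(1\pm\xi)D$,
\item[(ii)] $d(A,V\sm A)\ge\gamma D|A|$ whenever $|A|\le n/2$,
\item[(iii)] $d(A,B)\le D\big(K|A||B|/n+n^{-\eps}\sqrt{|A||B|}\big)$ for all $A,B\sub V$.
\end{itemize}
If $n\equiv0\pmod{k-1}$ then $H$ has a loose Hamilton cycle. If $n\equiv1\pmod{k-1}$ then any two vertices are joined by a loose Hamilton path.
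\end{theo}

Conditions (i)--(iii) are immediate in cases (a) and (b) below, and follow from the expander mixing lemma in case (c).

\begin{coro}\label{designs}
Let $k\ge3$ and $\eta>0$, and let $n$ be sufficiently large. The conclusion of Theorem~\ref{main} holds for
\begin{itemize}
\item[(a)] every $k$-graph in which all pairs have the same positive degree,
\item[(b)] every regular linear $k$-graph of degree at least $(\frac1{2(k-1)}+\eta)n$,
\item[(c)] every regular $k$-graph of degree $D>0$ for which all eigenvalues of the matrix $(d(u,v))$, other than the largest, have absolute value at most $n^{-\eta}D$.
\end{itemize}
\end{coro}

Part (a) covers all Steiner systems $S(t,k,n)$ with $t\ge2$. A system $S(2,k,n)$ always has $n\equiv1\pmod{k-1}$, so every large one has a loose Hamilton path. A weighted form of Theorem~\ref{main} also gives a Dirac-type theorem at every density.

\begin{theo}\label{dirac}
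For all $k\ge3$ and $K,\eta>0$ there exist $\xi>0$ and $n_0$ with the following property. Let $n>n_0$ be divisible by $k-1$, let $0<p\le1$, and let $H$ be a $k$-graph on $n$ vertices with $\delta_{k-1}(H)\ge(\frac1{2(k-1)}+\eta)pn$. Suppose that $d(u,v)\le Kpn^{k-2}$ for all $u,v$, and that for all $X,Y\sub V$ at most $p(|X|^{k-1}|Y|+\xi n^k)$ tuples in $X^{k-1}\times Y$ form edges. Then $H$ has a loose Hamilton cycle.
\end{theo}

For $p=K=1$ the two upper bounds are automatic, and we recover the theorem of~\cite{KKMO,HS} for $n$ divisible by $k-1$.

We deduce these results from a theorem on perfect matchings. Given non-negative edge weights $w_e$, let $W(u,v)$ be the total weight of the edges containing $u$ and $v$, with $W(v,v)=0$. Let $W(A,B)=\sum_{u\in A,v\in B}W(u,v)$. For a complex random variable $\zeta$ write $\Var\zeta=\E|\zeta-\E\zeta|^2$.

\begin{theo}\label{matching}
For all $k\ge2$ and $K,\gamma,\eps>0$ there exist $\xi>0$ and $n_0$ with the following property. Let $k_1,\dots,k_r$ be positive integers with sum $k$, let $n=kN>n_0$, and let $V$ be partitioned into classes $V_i$ of size $k_iN$. Let $H$ be a $k$-graph on $V$ whose edges all have $k_i$ vertices in $V_i$, for each $i$. Suppose that $H$ has non-negative edge weights such that
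\begin{itemize}
\item[(M1)] $\sum_{e\ni v}w_e=1\pm\xi$ for every vertex $v$,
\item[(M2)] $W(A,B)\le K|A||B|/n+n^{-\eps}\sqrt{|A||B|}$ for all $A,B\sub V$,
\item[(M3)] for all complex numbers $(\theta_v)_{v\in V}$ of modulus one,
$$\Var\Big(\prod_{v\in e}\theta_v\Big)\ge\gamma\sum_{i=1}^r\Var(\theta_{v_i}),$$
where $e$ is chosen with probability proportional to $w_e$ and $v_i$ is uniform in $V_i$.
\end{itemize}
Then $H$ has a perfect matching.
\end{theo}

Keevash and Mycroft~\cite{KM} identified space and divisibility as the two obstructions to perfect matchings in dense hypergraphs. Conditions (M1) and (M3) exclude these obstructions, so Theorem~\ref{matching} is a sparse counterpart of their theory.

For graphs, Hamiltonicity of spectral expanders goes back to Krivelevich and Sudakov~\cite{KS}, and it is now known to hold for constant degree~\cite{DMMPS}. For dense $k$-graphs, Lenz, Mubayi and Mycroft~\cite{LMM} treated quasirandom hosts, and Lang and Sanhueza-Matamala~\cite{LS} gave a general criterion based on connectivity and space. The closest result to Theorem~\ref{main} is that of H\`an, Han and Morris~\cite{HHM}. They find loose Hamilton cycles and factors in sparse pseudorandom $k$-graphs, assuming control of the edges between all $k$-tuples of sets and enough density to contain absorbers of bounded size. At lower densities the known results, such as~\cite{JKV,DF,AGIR}, rely on the randomness of the host.

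In Steiner triple systems and dense linear $k$-graphs, almost spanning trees and cycles were found in~\cite{IKLM,IL}, and Montgomery~\cite{Mo} found matchings missing boundedly many vertices in Steiner triple systems. To our knowledge, spanning loose paths in arbitrary large Steiner systems were not known. The closest result to Theorem~\ref{matching} is that of Eberhard, Manners and Mrazovi\'c~\cite{EMM}, who count transversals in quasirandom Latin squares by a form of the circle method.

Our proof needs the polynomial error term in (iii) and (M2). We do not know whether $n^{-\eps}$ can be replaced by a small constant.

\section{Extremal examples and outline of the proof}

\begin{prop}
\begin{itemize}
\item[(a)] The constant $\frac1{2(k-1)}$ is best possible in Corollary~\ref{designs}(b) and in Theorem~\ref{dirac}.
\item[(b)] Condition (iii) cannot be omitted from Theorem~\ref{main}.
\item[(c)] Condition (M3) cannot be omitted from Theorem~\ref{matching}.
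\end{itemize}
\end{prop}

\begin{proof}
(a) Delete a vertex and its edges from a Steiner system $S(2,k,n/2+1)$, and take two disjoint copies of the result. This $k$-graph is linear, disconnected and regular of degree $\frac n{2(k-1)}-1$. For Theorem~\ref{dirac} use the example of~\cite{KKMO}, which consists of all $k$-sets meeting a fixed set of $\lceil\frac n{2(k-1)}\rceil-1$ vertices.

(b) Let $k\ge4$ be even, split $V$ into pairs, and take all unions of $k/2$ pairs. Then (i) and (ii) hold, but no two edges meet in exactly one vertex.

(c) Take three copies of $\mathbb Z_N$ with $N$ even, and give weight $1/N$ to each transversal triple with sum zero. Then (M1) and (M2) hold. There is no perfect matching, as the sum of all vertices is $N/2$.
\end{proof}

On the other hand, (M3) follows from a natural mixing condition on edges. Suppose that $H$ is regular, and that a uniformly random ordered edge $(v_1,\dots,v_k)$ satisfies
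$$\Big|\E\prod_if_i(v_i)-\prod_i\E f_i(v_i)\Big|\le n^{-1-\eps}\|f_1\|_2\|f_2\|_2$$
for all complex functions $f_i$ bounded by $1$. With constant weights and $r=1$, indicator functions give (M2), with $\eps/2$ in place of $\eps$. Expanding $\theta$ about its mean $s$ gives $|\E\prod_i\theta_{v_i}|\le|s|^k+3^kn^{-\eps}(1-|s|^2)$, which implies (M3). So such a $k$-graph has a perfect matching when $n$ is a large multiple of $k$.

\subsection{From paths to matchings}
In Section~\ref{sec:cycles} we choose a random sequence of `anchor' vertices and seek to join consecutive anchors by loose paths of a fixed length. Covering all other vertices exactly once is a perfect matching problem in an auxiliary hypergraph. A loose path can enter and leave an edge at any two of its vertices. We show that this freedom forces (M3) for the auxiliary hypergraph, whatever algebraic structure $H$ may have.

\subsection{A maximum principle}
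To prove Theorem~\ref{matching} we study the weighted number $Z(V\sm S)$ of matchings which miss exactly the set $S$. It is large for some small $S$, and we want it to be positive for $S=\emptyset$. Conditioning on the edge that covers a given vertex gives linear equations between these numbers, like the Kirkwood--Salsburg equations of statistical mechanics~\cite{Ru}. We rewrite them in terms of iterated differences of $Z$, indexed by sets $A$ of vertices. After a suitable weighting, the equations show that the largest difference occurs either at $A=\emptyset$ or at a set $A$ of linear size. In the first case $Z(V)>0$.

\subsection{Excluding large sets}
The second case is excluded by (M3). We split each matching at random into two large parts and a small part. The large parts give two vectors in a Hilbert space and the small part gives an operator. We bound the norm of this operator by the maximum of a polynomial on the unit polydisc, which (M3) controls. Sections~\ref{sec:tools} and~\ref{sec:prelim} contain the tools for this, and Section~\ref{sec:matching} proves Theorem~\ref{matching}.

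\section{Mixing matrices and multilinear polynomials}\label{sec:tools}

Unless stated otherwise, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k,K,\gamma,\eps$. The notation $o(\cdot)$ refers to $n\to\infty$ with all constants fixed. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$ and $k,K,\gamma,\eps$. The closed complex unit disc is $\mathbb D$, and $x^R=\prod_{v\in R}x_v$.

\subsection{Mixing matrices}
Call a non-negative $n\times n$ matrix \emph{bounded} if its row and column sums are $O(1)$. Call a bounded matrix $W$ \emph{mixing} if
$$x^{\mathsf T}Wy\le O(1/n)\|x\|_1\|y\|_1+n^{-\Omega(1)}\|x\|_2\|y\|_2\qquad\text{for all }x,y\ge0.$$
A bounded matrix satisfying (M2) is mixing. To see this, integrate (M2) over the level sets of $x$ and $y$, and use $\int_0^\infty|\{v:x_v>t\}|^{1/2}dt\le\sqrt{1+\log n}\,\|x\|_2$. The entries of a mixing matrix are at most $n^{-\Omega(1)}$. The product of a mixing matrix and a bounded matrix, in either order, is mixing.

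\begin{lemma}\label{inverse}
Let $W$ be symmetric and mixing.
\begin{itemize}
\item[(a)] For some $j=O(1)$, all entries of $W^j$ are $O(1/n)$.
\item[(b)] Let $D$ be diagonal with entries $\Omega(1)$. If $(D+W)\phi=g$ or $(D-W)\phi=g$, then $\|\phi\|_\infty=O(\|g\|_\infty+n^{-1/2}\|\phi\|_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Taking $x=Wy$ gives $\|Wy\|_2\le O(n^{-1/2})\|y\|_1+n^{-\Omega(1)}\|y\|_2$. So for some $i=O(1)$ the columns of $W^i$ have $2$-norm $O(n^{-1/2})$, and (a) holds with $j=2i$. For (b), iterate the pointwise inequality $|\phi|\le O(\|g\|_\infty+W|\phi|)$ a total of $j$ times and apply (a).
\end{proof}

\subsection{Multilinear polynomials}
Let $\mathcal P$ be the Hilbert space of polynomials $f=\sum_{R\sub V}f_Rx^R$, with $\|f\|^2=\sum|f_R|^2$. Let $X_v$ be the operator on $\mathcal P$ which multiplies by $2x_v$ and deletes all monomials divisible by $x_v^2$. These operators commute and have norm $2$.

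A \emph{form} is a function
$$\Psi(z)=\sum_{\mathbf u\in V^s}c(\mathbf u)\,z_{u_1}\cdots z_{u_j}\,\overline{z_{u_{j+1}}\cdots z_{u_s}}.$$
For $f\in\mathcal P$ put $\Psi[f]=\sum_{\mathbf u}c(\mathbf u)\langle X_{u_1}\cdots X_{u_j}f,\,X_{u_{j+1}}\cdots X_{u_s}f\rangle$. The form is \emph{$(C,\kappa)$-diffuse} if $s\le C$ and, for all $a\ne b$ and all $v,v'\in V$,
$$\sum_{\mathbf u:\,u_a=v}|c(\mathbf u)|\le C/n,\qquad\sum_{\mathbf u:\,u_a=v,\,u_b=v'}|c(\mathbf u)|\le\kappa/n.$$
The next lemma is a version of the product-state approximation of Brand\~ao and Harrow~\cite{BH}. As in their proof, we condition on a few random coordinates.

\begin{lemma}\label{meanfield}
Suppose that $\kappa\ll\nu,1/C$. Let $\mathcal F$ be a collection of at most $C$ forms, each $(C,\kappa)$-diffuse, and let $\|f\|=1$. Then
$$\Big|\sum_{\Psi\in\mathcal F}\Psi[f]\Big|\le\max_{\mu\in\mathbb D^V}\Big|\sum_{\Psi\in\mathcal F}\Psi(\mu)\Big|+\nu.$$
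\end{lemma}

\begin{proof}
Here the implicit constants depend only on $C$. Tuples with a repeated entry have total weight $O(\kappa)$, so we may assume that there are none.

Let $z$ be a random point of the torus $\{|z_v|=1\text{ for all }v\}$, with density $|f(z)|^2$. For disjoint sets $A$ and $B$, the equation $\one_R+\one_A=\one_{R'}+\one_B$ forces $R\cap A=R'\cap B=\emptyset$. Hence $\langle X^Af,X^Bf\rangle=\E\,(2z)^A\overline{(2z)^B}$, and so $\Psi[f]=\E\Psi(2z)$. Given all other coordinates, $z_v$ has density proportional to $|a+bz_v|^2$ for some $a,b$. So the conditional mean of $2z_v$ lies in $\mathbb D$.

Choose $q$ with $\kappa\ll1/q\ll\nu,1/C$. Let $Y_1,\dots,Y_q$ be binomial random subsets of $V$ of density $q^{-2}$, independent of each other and of $z$. Let $\mathcal G_i$ be the $\sigma$-algebra generated by $Y_1,\dots,Y_i$ and the values of $z$ on these sets, and put $\mu^i_v=\E(2z_v\mid\mathcal G_i)$. Martingale increments are orthogonal, so we can fix $i<q$ with
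$$\frac1n\sum_v\E|\mu_v^{i+1}-\mu_v^i|^2\le\frac4q.$$

We replace $2z$ by $\mu^i$ in $\Psi$, one position at a time. Up to conjugation, replacing position $a$ changes the expectation by $\sum_v\E(2z_v-\mu^i_v)\Gamma_v$. Here $\Gamma_v$ is the sum, over all $\mathbf u$ with $u_a=v$, of $c(\mathbf u)$ times the other $s-1$ factors. Thus $|\Gamma_v|=O(1/n)$.

Obtain $\Gamma'_v$ from $\Gamma_v$ by keeping only those tuples whose other entries all lie in $Y_{i+1}$, and multiplying by $q^{2(s-1)}$. Given $z$ and $Y_1,\dots,Y_i$, the mean of $\Gamma'_v$ is $\Gamma_v$. Its variance is $O(q^{4s}\kappa/n^2)$, since only tuples sharing a vertex other than $v$ are correlated. As $\Gamma'_v$ is $\mathcal G_{i+1}$-measurable,
$$\sum_v\E(2z_v-\mu^i_v)\Gamma_v=\sum_v\E(\mu_v^{i+1}-\mu^i_v)\Gamma'_v+O(q^{2s}\sqrt\kappa)=O(q^{-1/2}),$$
by the Cauchy--Schwarz inequality. So $\Psi[f]=\E\Psi(\mu^i)+O(q^{-1/2})$.

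Finally, $\mu_v^i\in\mathbb D$ unless $v\in Y_1\cup\dots\cup Y_i$. Setting these exceptional coordinates to zero changes $\E\Psi(\mu^i)$ by $O(1/q)$. The same random vector serves for all $\Psi\in\mathcal F$, and the lemma follows.
\end{proof}

\section{Preliminary results}\label{sec:prelim}

In this section $H$ is a weighted $k$-graph on $n=kN$ vertices with $\sum_{e\ni v}w_e=1$ for all $v$ and $\max_{u,v}W(u,v)=o(1)$. The \emph{weight} of a matching is the product of its edge weights. For $R\sub V$, let $w(R)$ be the total weight of the edges inside $R$, and let $Z(R)$ be the total weight of the matchings with union $R$. Put $Z_0=e^{-(k-1)N}$.

\subsection{Counting matchings}
The next two estimates are weighted versions of known ones (compare~\cite{Lu,Sp}).

\begin{lemma}\label{upper}
If $|R|=kj$ with $j\ge N/4$, and $E\ge\max\{w(R),4^{-k}N\}$, then $$Z(R)\le(E/j)^je^{-(k-1)j+o(n)}.$$
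\end{lemma}

\begin{proof}
Starting from $R$, repeatedly remove an edge inside the current set, chosen with probability proportional to its weight. An ordered perfect matching of $R$ is produced with probability equal to its weight times $\prod_{i=1}^jw(R_i)^{-1}$, where $R_i$ is the union of its last $i$ edges.

Now fix a matching and order it at random. The edges meeting some member of the matching twice have total weight $o(n)$, so $\E w(R_i)\le(i/j)^kE+o(n)$. By Jensen's inequality, $\E\prod_iw(R_i)^{-1}\ge\prod_i(\E w(R_i))^{-1}$. The probabilities above sum to at most one, so
$$Z(R)\le\frac1{j!}\prod_{i=1}^j\big((i/j)^kE+o(n)\big).$$
Stirling's formula and $\int_0^1\log x\,dx=-1$ give the result.
\end{proof}

\begin{lemma}\label{lower}
If $1/n\ll\nu$, then some $R\sub V$ has $|R|\ge(1-\nu)n$ and $Z(R)\ge e^{-\nu n}Z_0$.
\end{lemma}

\begin{proof}
Let $\nu''\ll\nu'\ll\nu$. The implicit constants here may depend on $\nu'$. Run the removal process from $R_0=V$ for $j=\lceil(1-\nu')N\rceil$ steps, and let $R_i$ now be the set left after $i$ steps. Put $p_i=1-i/N$, and for all $v\in V$ put
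$$d_i(v)=\sum_{e\ni v,\ e\sm\{v\}\sub R_i}w_e,\qquad h_i(v)=d_i(v)-p_i^{k-1},\qquad S_i=\frac1n\sum_vh_i(v)^2.$$
Thus $S_0=0$. We stop early if $S_i>\nu''$. Until then,
$$w(R_i)=\frac1k\sum_{v\in R_i}d_i(v)=(1+O(\sqrt{S_i}))p_i^kN.$$
So the next edge $f$ contains a given $u\in R_i$ with probability $(1+O(g(u)))/(p_iN)$, where $g=|h_i|+\sqrt{S_i}$.

Let $\Delta_v=d_i(v)-d_{i+1}(v)$. Let $\Delta'_v$ be the same sum of edge weights, but with $e$ counted $|f\cap e\sm\{v\}|$ times. As all $W(u,v)$ are $o(1)$, both $\sum_v|\Delta_v-\Delta'_v|$ and $\sum_v\Delta_v^2$ are $o(1)$. Given $R_i$, we have
$$\E\Delta'_v=\frac{(k-1)d_i(v)+O((Wg)(v))}{p_iN}=p_i^{k-1}-p_{i+1}^{k-1}+O\Big(\frac{|h_i(v)|+(Wg)(v)}n+\frac1{n^2}\Big).$$
Since $\|Wg\|_2\le k\|g\|_2$, it follows that $\E(S_{i+1}\mid R_i)\le(1+O(1/n))S_i+o(1/n)$. So the final value of $S_i$ has expectation $o(1)$, and the process completes $j$ steps with probability at least $1/2$.

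In such a run $w(R_i)\ge(1-\nu')p_i^kN$ for all $i<j$. So the matchings of size $j$ have total weight at least
$$\frac1{2\cdot j!}\prod_{i<j}\big((1-\nu')p_i^kN\big)\ge e^{-4\nu'N}Z_0.$$
There are at most $e^{\nu n/2}$ possible unions, and we take the best one.
\end{proof}

\subsection{Random splitting}
We need a tail bound whose exponent is linear in the deviation.

\begin{lemma}\label{split}
Let $M$ be a matching missing $s$ vertices. Let $R$ be the union of a random submatching, in which each edge of $M$ is included independently with probability $a$. Put $p=|R|/n$. Then for $x\ge0$,
$$\Prob\big(w(R)\ge p^kN+x\big)\le\exp\big(-\Omega(x)+O(s)+o(n)\big).$$
\end{lemma}

\begin{proof}
Let $\zeta_v=\one_R(v)-a$, and expand $w(R)=\sum_ew_e\prod_{v\in e}(a+\zeta_v)$. The terms of degree at most one sum to $(a^k+ka^{k-1}(p-a))N\le p^kN$. Among the other terms, those from edges which leave $\bigcup M$ or meet a member of $M$ twice contribute $O(s)+o(n)$.

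The rest form a multilinear polynomial $Q=\sum_Bq_B\zeta^B$ in independent centred variables $\zeta_f$, $f\in M$, where $2\le|B|\le k$. We have $\sum_{B\ni f}|q_B|\le C:=k2^k$, and $\sum_{B\ni f,g}|q_B|=o(1)$ for $f\ne g$. By Markov's inequality it suffices to show that $\log\E e^{Q/(2C)}=o(n)$.

For $0\le c\le1/(2C)$ let $\E_c$ denote expectation after tilting by $e^{cQ}$, and write $Q_f=\partial Q/\partial\zeta_f$. Under the tilt, the mean of $\zeta_g$ given the other variables has absolute value at most $c|Q_g|$. Let $f\in B$ and pick $g\in B\sm\{f\}$. Changing $\zeta_g$ alters $Q_f$ by $o(1)$, so
$$|\E_c\,\zeta^{B\sm\{f\}}Q_f|\le c\,\E_c|Q_gQ_f|+o(1).$$
Multiplying by $|q_B|$ and summing over $B\ni f$ gives $\E_cQ_f^2\le\frac12\max_g\E_cQ_g^2+o(1)$. Hence $\max_f\E_cQ_f^2=o(1)$, and so $|\E_c\zeta^B|\le c\,\E_c|Q_f|=o(1)$ for $f\in B$. Therefore $\frac d{dc}\log\E e^{cQ}=\E_cQ=o(n)$, uniformly in $c$.
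\end{proof}

\section{Proof of Theorem~\ref{matching}}\label{sec:matching}

\subsection{Making the degrees exact}
Call a vector \emph{balanced} if it sums to zero on each class. For a real vector $b$ write $b(e)=\sum_{v\in e}b_v$. Scale the weights to have total $N$, and let $D$ be the diagonal matrix of weighted degrees. Its entries are $1+O(\xi)$, and $b^{\mathsf T}(D+W)b=N\,\E\,b(e)^2$. Taking $\theta_v=e^{\mathrm itb_v}$ in (M3) and letting $t\to0$, we obtain
\begin{equation}\label{gap}
N\Var b(e)\ge(\gamma/k)\|b\|_2^2\qquad\text{for all balanced }b.
\end{equation}

Let $\mathcal K$ be the space of vectors which are constant on each class and have total sum zero. The symmetric matrix $D+W$ vanishes on $\mathcal K$, so it preserves $\mathcal K^\perp$. Each $b\in\mathcal K^\perp$ equals $b'+c\one$ with $b'$ balanced, and then $\E b(e)=kc+O(\xi n^{-1/2}\|b'\|_2)$. By~\eqref{gap}, $b^{\mathsf T}(D+W)b=\Omega(\|b\|_2^2)$ on $\mathcal K^\perp$.

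The vector $\one-D\one$ is balanced. So $(D+W)b=\one-D\one$ has a solution with $\|b\|_2=O(\xi\sqrt n)$, and $\|b\|_\infty=O(\xi)$ by Lemma~\ref{inverse}. The weights $w_e(1+b(e))$ give every vertex degree exactly one, and they satisfy (M2) and (M3) with adjusted constants. From now on we use these weights, so Section~\ref{sec:prelim} applies.

The matrix $I+W$ now preserves the space of balanced vectors, and~\eqref{gap} bounds its inverse there. Let $\Pi$ be the orthogonal projection onto the vectors which are constant on each class. Let $G$ be the symmetric matrix with $G(I+W)=I-\Pi$ and $G\Pi=0$, and let $|G|$ be its entrywise absolute value. Lemma~\ref{inverse} gives $\|Gg\|_\infty=O(\|g\|_\infty)$ for all $g$, so $|G|$ is bounded. Since $G=I-\Pi-GW$, we have
\begin{equation}\label{green}
|G|\le I+G'\quad\text{entrywise, where }G'=\Pi+|G|W\text{ is mixing.}
\end{equation}

\subsection{Iterated differences}
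Define polynomials
$$T=\sum_ew_ex^e,\qquad T_v=\partial_vT,\qquad U=T/N,\qquad s_i=\frac1{|V_i|}\sum_{v\in V_i}x_v,\qquad\sigma=\prod_is_i^{k_i},$$
where $\partial_v=\partial/\partial x_v$. For $v\in V_i$ write $s_v=s_i$ and $J_v=1-s_vT_v$. For a polynomial $F$, let $\|F\|_1$ be the sum of the absolute values of its coefficients. Let $\Lambda(F)=[x^V]Fe^T$ be the coefficient of $x^V$ in $Fe^T$. Then $\Lambda(x^S)=Z(V\sm S)$, and $\Lambda$ vanishes on multiples of any $x_v^2$. The operator $x_u\partial_u$ preserves the coefficient of $x^V$, so
\begin{equation}\label{KS}
\Lambda(F)=\Lambda(x_u\partial_uF)+\sum_{e\ni u}w_e\Lambda(x^eF)\qquad\text{for all }u\in V.
\end{equation}

Put $y_v=x_v/s_v-1$. Then $x^e=\sigma\prod_{v\in e}(1+y_v)$ for every edge $e$, and $\sum_{v\in V_i}y_v=0$. Let $\delta>0$ be a small constant and $\ell=\lfloor\delta N\rfloor$. Call $(t,A)$ \emph{admissible} if $0\le t\le\ell$ is an integer and $A\sub V$ has $|A\cap V_i|\le tk_i$ for all $i$. In that case $\sigma^ty^A$ is a homogeneous polynomial of degree $kt$, and we put
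$$\Phi(t,A)=\Lambda(\sigma^ty^A).$$
Our aim is to show that $\Phi(0,\emptyset)=Z(V)$ is non-zero. Since $w(R)\le|R|/k$ for all $R$, Lemma~\ref{upper} gives
\begin{equation}\label{trivial}
|\Lambda(F)|\le e^{O(\ell)}\|F\|_1Z_0\qquad\text{whenever }\deg F\le4k^2\ell.
\end{equation}

\subsection{Differences indexed by large sets}
We first use (M3) to bound a single operator.

\begin{lemma}\label{onestep}
Suppose that $1/n\ll\delta,1/b\le1$ and $|A|\ge\delta N/5$. For every $f\in\mathcal P$ there is $v\in A$ with $\|J_v(X)e^{b(U(X)-1)}f\|=O(b^{-1/8})\|f\|$.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{scalar}
\frac1{|A|}\sum_{v\in A}\big|J_v(\mu)e^{b(U(\mu)-1)}\big|^2=O(b^{-1/4})\qquad\text{for all }\mu\in\mathbb D^V.
\end{equation}
Note that $|J_v(\mu)|\le2$ and $|U(\mu)|\le1$. So we may assume that $\operatorname{Re}U(\mu)\ge1-b^{-1/2}$, and hence that $|1-U(\mu)|=O(b^{-1/4})$.

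Choose independent $\theta_v$ of modulus one with $\E\theta_v=\mu_v$. Then $\E U(\theta)=U(\mu)$ and $\E|s_i(\theta)|^2\le|s_i(\mu)|^2+1/N$. By (M3),
$$2b^{-1/2}\ge1-|U(\mu)|^2\ge\E(1-|U(\theta)|^2)\ge\gamma\sum_i(1-|s_i(\mu)|^2)-o(1).$$
So the numbers $g_v=|\mu_v-s_v(\mu)|$ have average $O(b^{-1/4})$. It follows that $|U(\mu)-\sigma(\mu)|=O(b^{-1/4})$. Also $|s_v(\mu)T_v(\mu)-\sigma(\mu)|\le(Wg)(v)$. As $W$ is mixing, the average of $Wg$ over $A$ is $O(b^{-1/4})+o(1)$. Together these bounds prove~\eqref{scalar}.

Since $\|U(X)\|\le2^k$, we may replace $e^{b(U-1)}$ by a Taylor polynomial $E(U)$, depending only on $b$ and $k$, with error at most $1/b$ both in operator norm and on $\mathbb D^V$. Then $|A|^{-1}\sum_{v\in A}|J_vE(U)|^2$ is a sum of boundedly many forms. In each of them, the coefficients are a constant times the distribution of the following random tuple. Pick $v\in A$ uniformly, and concatenate independent blocks. Each block is a uniform vertex from the class of $v$, a weighted random edge, or the other vertices of a weighted random edge through $v$.

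Given $v$, an entry equals $u$ with probability $O(1/n+W(v,u))$. This is $o(1)$, and its average over $v\in A$ is $O(1/(\delta n))$. Two entries of one block equal $u$ and $u'$ with probability $O(W(u,u')/(\delta n))$. So the forms are $(C,o(1))$-diffuse for some $C=C(k,b,\delta)$. By Lemma~\ref{meanfield} and~\eqref{scalar}, the average of $\|J_v(X)E(U(X))f\|^2$ over $v\in A$ is $O(b^{-1/4})\|f\|^2$.
\end{proof}

\begin{lemma}\label{smooth}
Suppose that $1/n\ll\delta\ll\beta$. If $\ell/2\le|B|\le k\ell$ and $Q$ is a polynomial of degree at most $3k^2\ell$, then $|\Lambda(Q\prod_{v\in B}J_v)|\le\beta^\ell\|Q\|_1Z_0$.
\end{lemma}

\begin{proof}
Assume that $\|Q\|_1=1$ and put $F=Q\prod_{v\in B}J_v$. Then $\|F\|_1\le2^{k\ell}$ and $\deg F\le4k^2\ell$. Choose $\delta\ll1/b\ll1/\Delta\ll\beta$, and let
$$j=\lfloor\ell/4\rfloor,\qquad\tau=bj/N,\qquad a=(1-\tau)/2.$$
Note that $\tau^2\le\delta$. Call a set $R$ \emph{good} if, with $p=|R|/n$, we have $(p-a)^2\le\Delta\delta$ and $w(R)\le p^kN+\Delta\ell$. Let
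$$g=\sum_{R\text{ good}}a^{|R|/k}Z(R)x^R,$$
which is the part of $e^{aT}$ supported on good sets.

The factorization $e^T=e^{\tau T}e^{aT}e^{aT}$ corresponds to assigning the edges of each matching independently to three parts, with probabilities $\tau,a,a$. Consider a matching which misses $O(\ell)$ vertices. By Hoeffding's inequality and Lemma~\ref{split}, the last two parts both have good unions with probability at least $1-e^{-\Omega(\Delta\ell)}$. Applying this and~\eqref{trivial} to each monomial of $F$ gives
\begin{equation}\label{cut}
\big|\Lambda(F)-[x^V]Fe^{\tau T}g^2\big|\le e^{-\Omega(\Delta\ell)+O(\ell)}Z_0\le\tfrac12\beta^\ell Z_0.
\end{equation}

Let $h(x)=g(2x)$. For a good set $R$ we have $p=\frac12+O(\sqrt{\Delta\delta})$. So Lemma~\ref{upper}, with $E=p^kN+\Delta\ell$, gives
\begin{align*}
\log h_R&\le(k-1)Np(\log(2p)-1)+Np\log(1-\tau)+O(\Delta\ell)\\
&=-\tfrac12(k-1)N-\tfrac12\tau N+O(\Delta\ell).
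\end{align*}
Here we used that $p(\log(2p)-1)$ is stationary at $p=1/2$. Hence $2^{-n}\|h\|^2\le e^{-\tau N+O(\Delta\ell)}Z_0$. Substituting $2x$ for $x$ and applying the Cauchy--Schwarz inequality, we get
$$\big|[x^V]Fe^{\tau T}g^2\big|\le2^{-n}e^{\tau N}\|h\|\,\big\|F(X)e^{bj(U(X)-1)}h\big\|.$$

The operators here commute. Starting from $h$, apply Lemma~\ref{onestep} $j$ times, each time with $A$ the set of vertices of $B$ not yet used. The operator $Q(X)$ and the remaining $J_v(X)$ have a product of norm $e^{O(\ell)}$. So the right side is at most $e^{O(\Delta\ell)}b^{-j/8}Z_0\le\frac12\beta^\ell Z_0$. Together with~\eqref{cut} this proves the lemma.
\end{proof}

\begin{lemma}\label{large}
Suppose that $1/n\ll\delta\ll\beta$. If $(\ell,A)$ is admissible and $|A|\ge\ell$, then $|\Phi(\ell,A)|\le\beta^\ell Z_0$.
\end{lemma}

\begin{proof}
Choose $\delta\ll1/\rho\ll\beta$. We have $\sigma^\ell y^A=S\prod_{v\in A}(x_v-s_v)$, where $S$ is a product of at most $k\ell$ factors $s_i$. Let a prime denote the result of setting $x_u=0$ for all $u\in A$. Then $T=T'+\sum_{v\in A}x_vT'_v+T^*$, where $T^*$ collects the edges with at least two vertices in $A$. Modulo $x_v^2$,
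$$(x_v-s_v)e^{x_vT_v'}=x_vJ_v'+R_v,\qquad\text{where }R_v=-s_v-x_v(s_v-s_v')T_v'.$$

For $B\sub A$, view $Se^{T^*}\prod_{v\in A\sm B}R_v$ as a power series in the variables $(x_u)_{u\in A}$. Let $Q_B$ be its coefficient of $x^{A\sm B}$. This is a polynomial in the other variables, and $\deg(x^AQ_B)\le3k^2\ell$. Extracting the coefficient of $x^A$ first, we find that
\begin{equation}\label{expand}
\Phi(\ell,A)=\sum_{B\sub A}[x^{V\sm A}]\,Q_Be^{T'}\prod_{v\in B}J_v'=\sum_{B\sub A}\Lambda\Big(x^AQ_B\prod_{v\in B}J_v\Big).
\end{equation}

To bound $Q_B$, replace all coefficients by their absolute values, and set $x_u=\rho$ for $u\in A$ and $x_u=1$ otherwise. Each $s_i$ becomes at most $1+\rho\delta\le2$. Each $R_v$ becomes at most $2+\rho^2\delta\le3$. By (M2), $T^*$ becomes at most $\rho^kW(A,A)\le\ell$. Hence $\|Q_B\|_1\le e^{O(\ell)}\rho^{-|A\sm B|}$.

So each term of~\eqref{expand} has absolute value at most $e^{O(\ell)}\rho^{-\ell/2}Z_0$. This follows from~\eqref{trivial} if $|B|<\ell/2$, and otherwise from Lemma~\ref{smooth} with $1/\rho$ in place of $\beta$. There are at most $2^{k\ell}$ terms, so the lemma follows.
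\end{proof}

\subsection{The maximum principle}
Choose $1/n\ll\delta\ll\beta\ll\alpha\ll1$, and let
$$M=\max\big\{2^{-t}\alpha^{-|A|}|\Phi(t,A)|:(t,A)\text{ is admissible}\big\}.$$
By Lemma~\ref{lower} there is a set $S$ with $|S|\le k\ell$ and $Z(V\sm S)\ge2^{-\ell}Z_0$. For some $t\le\ell$ it has exactly $tk_i$ vertices in each $V_i$. So $x^S=\sigma^t\prod_{v\in S}(1+y_v)$, and $Z(V\sm S)=\sum_{A\sub S}\Phi(t,A)$. Therefore
\begin{equation}\label{Mlarge}
M\ge2^{-(k+2)\ell}Z_0.
\end{equation}

\begin{lemma}\label{contract}
Let $(t,A)$ be admissible with $t<\ell$, and put $M_A=2^t\alpha^{|A|}M$. Then
\begin{itemize}
\item[(a)] $|\Phi(t+1,A)-\Phi(t,A)|=O(\alpha^2)M_A$,
\item[(b)] $|\Phi(t+1,A\cup\{v\})|=O(\alpha^2+\alpha^{-k}G'(v,A))M_A$ for every $v\notin A$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $F=\sigma^ty^A$, and let $\phi(u)=\Lambda(\sigma Fy_u)$ for $u\in V$. The vector $\phi$ is balanced. If $u\notin A$ then $\phi(u)=\Phi(t+1,A\cup\{u\})$. If $u\in A$ then the identity $y_u^2=(x_u/s_u)^2-2y_u-1$ gives $\phi(u)=O(\alpha^{-1})M_A$. Similarly, $y_u(1+y_u)=(x_u/s_u)^2-(1+y_u)$ shows that, for every edge $e$,
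\begin{align}
\Lambda(x^eF)&=(-1)^{|A\cap e|}\sum_{B\sub e}\Phi(t+1,(A\sm e)\cup B)\nonumber\\
&=\Phi(t+1,A)+\sum_{u\in e}\phi(u)+O(\alpha^2+\alpha^{-k}|A\cap e|)M_A.\label{edge}
\end{align}

Summing~\eqref{KS} over all $u$ gives $(N-t)\Phi(t,A)=\sum_ew_e\Lambda(x^eF)$. We substitute~\eqref{edge} and use $\sum_u\phi(u)=0$ and $\sum_ew_e|A\cap e|=|A|\le\delta n$. As $\delta\ll\alpha$, this gives (a).

For $u\in V_i\sm A$ we have
$$x_u\partial_uF=\frac{1+y_u}{|V_i|}\Big((tk_i-|A\cap V_i|)\,\sigma^ty^A-\sum_{v\in A\cap V_i}\sigma^ty^{A\sm\{v\}}\Big).$$
On expanding, each term with a non-zero coefficient corresponds to an admissible pair. Hence $\Lambda(x_u\partial_uF)=O(\delta/\alpha)M_A$. Now~\eqref{KS}, \eqref{edge} and (a) give
$$((I+W)\phi)(u)=O\big(\alpha^2+\alpha^{-k}W(u,A)+\alpha^{-k}\one_A(u)\big)M_A$$
for $u\notin A$. The same bound holds for $u\in A$, since $\|\phi\|_\infty=O(\alpha^{-1})M_A$. As $\phi$ is balanced, $\phi=G(I+W)\phi$. Evaluating this at $v\notin A$ and using~\eqref{green} gives (b).
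\end{proof}

Let $(t,A)$ attain the maximum $M$, and suppose that $t\ge1$. If $(t-1,A)$ is admissible, then Lemma~\ref{contract}(a) gives $M\le(\frac12+O(\alpha^2))M$, which is impossible. So $(t-1,A)$ is not admissible, and hence $|A|\ge t$.

If $t=\ell$, then Lemma~\ref{large} gives $M\le(\beta\alpha^{-k})^\ell Z_0$, contradicting~\eqref{Mlarge}. So $t<\ell$. As $G'$ is mixing and $1\le|A|\le\delta n$, we have $G'(A,A)=O(\delta|A|)$. Choose $v\in A$ with $G'(v,A)=O(\delta)$. Apply part (b) of Lemma~\ref{contract} to $(t,A\sm\{v\})$, and part (a) to $(t,A)$. Together they give $M\le O(\alpha)M$, which is again impossible.

Therefore $t=0$ and $A=\emptyset$. So $Z(V)=M>0$, and $H$ has a perfect matching. This proves Theorem~\ref{matching}.\qed

\section{Proofs of Theorems~\ref{main} and~\ref{dirac}}\label{sec:cycles}

\subsection{Link weightings}
Let $k\ge3$. A \emph{link weighting} of $H$ assigns a weight $\omega(e,ab)\ge0$ to each edge $e$ together with an unordered pair $ab$ of its vertices. We think of $a$ and $b$ as the vertices at which a path enters and leaves $e$. Accordingly, $(e,ab)$ contributes $\omega(e,ab)/2$ to the \emph{load} of each of $a$ and $b$, and $\omega(e,ab)$ to the load of every other vertex of $e$. We put $w_e=\sum_{ab}\omega(e,ab)$ and define $W$ as before.

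\begin{theo}\label{weighted}
Let $k\ge3$ and $K,\gamma,\eps>0$, and let $n$ be sufficiently large. Suppose that a $k$-graph $H$ on $n$ vertices has a link weighting such that
\begin{itemize}
\item[(L1)] every load equals $1$,
\item[(L2)] $\omega(e,ab)\ge\gamma w_e$ for all $(e,ab)$,
\item[(L3)] $W$ satisfies (M2), and $W(A,V\sm A)\ge\gamma|A|$ whenever $|A|\le n/2$.
\end{itemize}
Let $Y\sub V$ satisfy $|Y|\le k$ and $n-|Y|\equiv1\pmod{k-1}$. Then any two vertices $x,y\notin Y$ are joined by a loose path with vertex set $V\sm Y$.
\end{theo}

If $k-1$ divides $n$, we obtain a loose Hamilton cycle by taking $x,y$ in an edge $e$ and $Y=e\sm\{x,y\}$. The next lemma lets us adjust loads.

\begin{lemma}\label{flow}
Suppose that $W$ is bounded and satisfies (L3). For each vector $g$ with sum zero there is a signed link weighting, depending linearly on $g$, which has loads $g$, sums to zero on each edge, and has values $O(\|g\|_\infty w_e)$ on the edge $e$.
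\end{lemma}

\begin{proof}
Let $D$ be the diagonal matrix of row sums of $W$. By (L3) and Cheeger's inequality, the equation $(D-W)\phi=-\frac{2k}{k-2}g$ has a unique solution with sum zero, and $\|\phi\|_2=O(\|g\|_2)$. Lemma~\ref{inverse} gives $\|\phi\|_\infty=O(\|g\|_\infty)$. Give $(e,ab)$ the weight $w_e(\phi_a+\phi_b-\frac2k\sum_{u\in e}\phi_u)$. These weights sum to zero on each edge, and their load vector is $-\frac{k-2}{2k}(D-W)\phi=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The constant link weighting with total load $n$ has all loads $1+O(\xi)$. It satisfies (L2) and (L3) with suitable constants. Correct the loads by Lemma~\ref{flow}, and apply Theorem~\ref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dirac}]
Assume that $\eta\le1/2$, and choose $\xi\ll1/C\ll\zeta\ll\theta\ll\eta$. Put $D=pn^{k-1}$. Every pair of vertices has degree $\Theta(D/n)$. Let $\omega_0$ be the constant link weighting $\theta/D$, and let $1-c_v$ be its load at $v$. Then $1-\eta/2\le c_v\le1$. Write $c(X)=\sum_{v\in X}c_v$.

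Let $\omega_1\le C/D$ be a link weighting of maximum total weight $m_1$, subject to the load at each $v$ being at most $c_v$. Note that $m_1\le n$. By linear programming duality there is $y\in[0,2]^V$ with
\begin{equation}\label{dual}
m_1=\sum_vc_vy_v+\frac CD\sum_{(e,ab)}\max\Big\{0,\ 1-\sum_{v\in e}y_v+\frac{y_a+y_b}2\Big\}.
\end{equation}
Let $X$ consist of the $\lfloor\zeta n\rfloor$ vertices with the smallest values of $y$, and let $Y$ consist of the $\lceil(\frac1{2(k-1)}+\frac\eta2)n\rceil$ with the largest. Put $y'=\max_Xy$ and $y''=\min_Yy$.

By our hypotheses, at least $\eta\zeta^{k-1}Dn/3$ tuples in $X^{k-1}\times(V\sm Y)$ form edges. Since $m_1\le n$ and $C$ is large, \eqref{dual} forces $(k-\frac32)y'+\frac12y''\ge1-\zeta$. Also $c(Y)\ge\frac{c(V)}{2(k-1)}$. Hence
$$m_1\ge y'(c(V)-\zeta n)+(y''-y')c(Y)\ge\frac{c(V)}{k-1}-3\zeta n.$$
So the loads of $\omega_0+\omega_1$ fall short of $1$ by at most $3k\zeta n$ in total.

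For each $v$, add its shortfall evenly to the weights of those $(e,ab)$ with $v\in e\sm\{a,b\}$. This adds $O(1/D)$ to each weight, and now every load is $1+O(\zeta)$. Rescale so that the total load is $n$. Then correct the loads by Lemma~\ref{flow}, applied to the edge weights of $\omega_0$. As $\zeta\ll\theta$, all the resulting weights lie between $\theta/(2D)$ and $2C/D$. So Theorem~\ref{weighted} applies.
\end{proof}

The rest of this section proves Theorem~\ref{weighted}.

\subsection{Random walks}
Put $m=n/(k-1)$ and $\pi(u)=\frac12\sum_{e,v}\omega(e,uv)$. Then $\sum_u\pi(u)=m$. By (L1) and (L2), $\Omega(1)\le\pi(u)\le1$. The \emph{random walk} moves from $u$ through $e$ to $v$ with probability $\omega(e,uv)/(2\pi(u))$. It is reversible with stationary distribution $\pi/m$, and its transition matrix $P$ satisfies $P(u,v)=\Theta(W(u,v))$.

By (L3) and Cheeger's inequality, the second eigenvalue of $P$ is $1-\Omega(1)$. As $k\ge3$, we have $\sum_{ab\sub e}(\phi_a+\phi_b)^2\ge\sum_{a\in e}\phi_a^2$ for all real $\phi$, so the least eigenvalue is $-1+\Omega(1)$. With Lemma~\ref{inverse}(a), this shows that there is $L_0=O(1)$ such that
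\begin{equation}\label{mix}
P^j(u,v)=(1\pm e^{-\Omega(j)})\pi(v)/m\quad\text{and}\quad P^j(u,v)=\Theta(1/n)\qquad\text{for all }j\ge L_0.
\end{equation}
Put $L_1=3L_0+2$, and let $L\ge2L_1+2$ be a large constant.

A walk of length $j$ has $j(k-1)+1$ \emph{positions}, occupied by $v_0,\dots,v_j$ and by the other $k-2$ vertices of each edge. All positions except those of the ends $v_0,v_j$ are \emph{interior}. A \emph{bridge} from $a$ to $b$ is a random walk from $a$ conditioned to end at $b$. Let $\nu$ be the distribution of a bridge of length $L$ whose ends are chosen independently according to $\pi/m$.

We first adjust $\omega$ so that $\nu$ visits all vertices equally often. For $g$ with sum zero, let $\omega_g$ be the sum of $\omega$ and the weighting from Lemma~\ref{flow}. There is $c_0=\Omega(1)$ such that $\omega/2\le\omega_g\le2\omega$ whenever $\|g\|_\infty\le c_0$. We may take~\eqref{mix} to hold uniformly for these $\omega_g$.

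Count the occurrences of $v$ in a walk of length $L$, with the ends counting $1/2$. For the stationary walk of $\omega_g$ the expected count is $(1+g_v)L/m$. By~\eqref{mix}, the expected count for the corresponding distribution $\nu$ is $(1+g_v+h_v(g))L/m$. Here $h$ is continuous, has sum zero, and satisfies $\|h(g)\|_\infty\le2e^{-\Omega(L)}\le c_0$. By Brouwer's fixed point theorem, $g=-h(g)$ for some $g$. Replace $\omega$ by this $\omega_g$, and put $p_v=\pi(v)/L$. Then
\begin{equation}\label{visits}
\text{under $\nu$, the expected number of interior occurrences of $v$ is }(1-p_v)L/m.
\end{equation}
From now on $L=O(1)$ is fixed.

Let $W^*=W+W^2+\dots+W^L$, which is mixing. We use the following properties of walks of length at most $L$.
\begin{itemize}
\item[(W1)] A random walk from $a$ has $u$ at a given non-initial position with probability $O(W^*(a,u))$. A stationary walk has $u$ and $v$ at two given distinct positions with probability $O(W^*(u,v)/n)$.
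\item[(W2)] Fix two positions in a bridge from $a$ to $b$ of length at least $L_1$. We can delete $L_0$ consecutive steps while keeping both positions. The two remaining parts have joint distribution at most $O(1)$ times that of independent random walks from $a$ and from $b$.
\item[(W3)] With probability $1-o(1)$, the interior vertices of a bridge of length at least $L_1$ are distinct and avoid any given set of $O(1)$ vertices. The probability under $\nu$ that a walk contains $v$, and also repeats a vertex or meets a given set of $O(1)$ other vertices, is $o(1/n)$.
\end{itemize}
Property (W1) holds because consecutive positions along a shortest route between the two positions lie in a common edge. Property (W2) follows from~\eqref{mix} and reversibility. For (W3), a step of the walk introduces any specified vertex with probability $O(\max W)=o(1)$. We apply this to the two parts in (W2), or to the walk exposed outwards from an edge containing $v$.

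\subsection{Choosing the anchors}
The required path has $(N+1)L+j_0$ edges, for some even $N$ and some $0\le j_0<2L$. Choose a loose path of length $j_0$ from $x$ which avoids $Y\cup\{y\}$; a random walk succeeds with probability $1-o(1)$. Call its other end $a_0$, and put $a_{N+1}=y$. Let $Y'$ consist of $Y$, $y$ and the vertices of this path.

As $\sum_vp_v=N+O(1)$, we can choose $q_v=(1+O(1/n))p_v$ with $\sum_{v\notin Y'}q_v=N$. Independently label each $v\notin Y'$ as \emph{odd}, \emph{even} or \emph{free}, with probabilities $q_v/2$, $q_v/2$ and $1-q_v$. A walk $\Gamma$ is \emph{clean} if its interior vertices are distinct, free, and different from its ends. For a clean walk let $\rho(\Gamma)=\prod_u(1-q_u)^{-1}$, the product being over interior vertices. Otherwise let $\rho(\Gamma)=0$.

Let $F_v(a,b)$ be the expectation of $\rho(\Gamma)\one[v\text{ is interior to }\Gamma]$ for a bridge $\Gamma$ of length $L$ from $a$ to $b$. By (W1) and (W2), $F_v(a,b)\le n^{-\Omega(1)}$. We claim that some labelling has the following properties.
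\begin{itemize}
\item[(A1)] There are exactly $N/2$ odd vertices and $N/2$ even vertices.
\item[(A2)] For all $a,b\in V$ and $L_1\le j\le L$, a bridge $\Gamma$ of length $j$ from $a$ to $b$ has $\E\rho(\Gamma)=1+o(1)$. In particular, it is clean with probability $\Omega(1)$.
\item[(A3)] For every free $v$, we have $\frac2N\sum_{a\text{ odd},\,b\text{ even}}(F_v(a,b)+F_v(b,a))=1+o(1)$.
\end{itemize}
If a sum of independent Bernoulli variables has an integer mean, then this mean is its most likely value~\cite{Da}. Applying this twice shows that (A1) has probability at least $n^{-2}$.

By (W3), the quantity in (A2) has mean $1+o(1)$ over the labelling. For (A3), condition on $v$ being free, and note that $q_a/N=(1+o(1))\pi(a)/m$. By (W3) and~\eqref{visits}, the quantity in (A3) then has mean
$$(1+o(1))\frac N{1-q_v}\cdot\frac{(1-p_v)L}m=1+o(1).$$
Changing the label of $u$ alters these two quantities by $O(W^*(a,u)+W^*(b,u))$ and by $O(W^*(u,v))$ respectively. The squares of these bounds sum to at most $n^{-\Omega(1)}$. By the bounded differences inequality~\cite{Mc}, (A2) and (A3) fail with probability at most $\exp(-n^{\Omega(1)})$. This proves the claim, and we fix such a labelling.

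List the even vertices as $a_2,a_4,\dots,a_N$. List the odd vertices in a uniformly random order as $a_1,a_3,\dots,a_{N-1}$. For a free vertex $v$, consider
$$S_v=F_v(a_N,a_1)+\sum_{i=1}^{N-1}F_v(a_i,a_{i+1}).$$
Its mean is the quantity in (A3). It has the form $\sum_ic_{i,\tau(i)}$, where $\tau$ is a uniformly random permutation and $0\le c_{ij}\le c\le n^{-\Omega(1)}$. Any such sum $S$ satisfies
$$\Prob(|S-\E S|\ge t)\le2\exp\Big(-\frac{t^2}{c(4\E S+2t)}\Big)$$
by~\cite[Proposition~1.1]{Ch}. So we can fix an order for which
\begin{equation}\label{loads}
\sum_{i=0}^NF_v(a_i,a_{i+1})=1+o(1)\qquad\text{for every free }v.
\end{equation}

\subsection{The auxiliary hypergraph}
Define $H^*$ with two vertex classes: the \emph{slots} $0,\dots,N$ and the free vertices. There are exactly $(N+1)k'$ free vertices, where $k'=L(k-1)-1$. For each slot $i$ and each clean walk $\Gamma$ of length $L$ from $a_i$ to $a_{i+1}$, form an edge consisting of $i$ and the interior vertices of $\Gamma$. Its weight is $\rho(\Gamma)$ times the bridge probability of $\Gamma$. We add the weights when several walks give the same edge.

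A perfect matching of $H^*$, together with the initial path from $x$ to $a_0$, gives the path required by Theorem~\ref{weighted}. So it remains to check the hypotheses of Theorem~\ref{matching}, with $(k_1,k_2)=(1,k')$. Condition (M1) follows from (A2) and~\eqref{loads}.

\subsubsection{Step 1. Verifying (M2)}
We use (W1) and (W2). The edges containing a slot $i$ and a free vertex $v$ have weight $O(W^*(a_i,v)+W^*(a_{i+1},v))$. Two free vertices $u,v$ on a bridge lie either in the same part in (W2) or in different parts. A sum over starting vertices is at most $O(n)$ times the corresponding stationary probability. So the edges containing $u$ and $v$ have weight
$$O\big(W^*(u,v)+(W^*BW^*)(u,v)\big),$$
where $B$ is the adjacency matrix of the graph path $a_0a_1\dots a_{N+1}$. Both $W^*$ and $W^*BW^*$ are mixing, and (M2) follows.

\subsubsection{Step 2. Comparing two walks from the same anchor}
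To verify (M3), fix numbers $\theta$ of modulus one on the vertices of $H^*$. For a clean walk $\Gamma$, let $\theta(\Gamma)$ be the product of $\theta$ over its interior. Fix a slot $i$, and put
$$\mathcal V_i=\min_{c\in\mathbb C}\E\big(\one[\Gamma\text{ is clean}]\,|\theta(\Gamma)-c|^2\big),$$
where $\Gamma$ is a bridge of length $L$ from $a_i$ to $a_{i+1}$.

Put $j=L_1+1$. A \emph{stem} is a clean walk of length $j$ from $a_i$ to a free vertex. Let $\Sigma$ and $\Sigma'$ be independent random walks of length $j$ from $a_i$. We claim that
\begin{equation}\label{stems}
\E\big(\one[\Sigma,\Sigma'\text{ are stems}]\,|\theta(\Sigma)-\theta(\Sigma')|^2\big)=O(\mathcal V_i).
\end{equation}
Join the final vertices of $\Sigma$ and $\Sigma'$ by a bridge $b_0,e_1,b_1,\dots,e_s,b_s$ of length $s=L_1$. Put $\Sigma_0=\Sigma$ and $\Sigma_s=\Sigma'$. For $0<l<s$, let $\Sigma_l$ be a bridge of length $j$ from $a_i$ to $b_l$. For $1\le l\le s$, choose $c_l\in e_l\sm\{b_{l-1},b_l\}$ uniformly, and let $R_l$ be a bridge of length $L-j-1$ from $c_l$ to $a_{i+1}$. Consider the $2s$ walks
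$$\Sigma_{l-1}\,e_l\,R_l\qquad\text{and}\qquad\Sigma_l\,e_l\,R_l\qquad(1\le l\le s).$$

Each of them has distribution at most $O(1)$ times that of $\Gamma$. Indeed, by~\eqref{mix} its $(j+1)$st step equals a given $(b,e,c)$ with probability $O(w_e/n)$. For $\Gamma$ this probability is $\Omega(w_e/n)$, by~\eqref{mix} and (L2). Given this step, the two remaining parts are independent bridges in both cases.

Suppose that $\Sigma$ and $\Sigma'$ are stems, and expose the new bridges in turn. By (A2) and (W3), with probability $\Omega(1)$ each is clean and has an interior avoiding all earlier vertices. Then all $2s$ walks are clean. Moreover, $\theta(\Sigma_{l-1})/\theta(\Sigma_l)$ is the ratio of the values of $\theta$ on the $l$th pair of walks. The triangle inequality now gives~\eqref{stems}.

\subsubsection{Step 3. Verifying (M3)}
By (A2), $\Sigma$ is a stem with probability $\Omega(1)$. So~\eqref{stems} gives a number $c$ with
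$$\E\big(\one[\Sigma\text{ is a stem}]\,|\theta(\Sigma)-c|^2\big)=O(\mathcal V_i).$$
Let $e$ be an edge of $H$ consisting of free vertices, and let $b,u,v\in e$ be distinct. With probability $\Omega(1)$, a bridge of length $L_1$ from $a_i$ to $b$ is clean and has an interior avoiding $e$. Extending it through $e$ to $u$ or to $v$ gives two stems, whose values of $\theta$ have ratio $\theta_v/\theta_u$. The last step of $\Sigma$ is $(b,e,u)$ with probability $\Omega(w_e/n)$, and likewise for $(b,e,v)$. Hence
\begin{equation}\label{energy}
\frac1n\sum_{e\text{ free}}w_e\sum_{u,v\in e}|\theta_u-\theta_v|^2=O(\mathcal V_i).
\end{equation}

Now join two independent uniformly random free vertices by a bridge of length $L_1$. Whatever its ends, it is clean with probability $\Omega(1)$, and then all its edges consist of free vertices. Each of its steps uses a given edge $e$ with probability $O(w_e/n)$. By~\eqref{energy} and the triangle inequality, the variance of $\theta$ on the free vertices is $O(\mathcal V_i)$.

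Let $\mathcal V$ be the left side of (M3) for $H^*$. Since $\rho\ge1$ on clean walks, the average of $\mathcal V_i$ over the slots is $O(\mathcal V)$. So the variance of $\theta$ on the free vertices is $O(\mathcal V)$. By (M1), the product of $\theta$ over the free vertices of a random edge of $H^*$ also has variance $O(\mathcal V)$. The value of $\theta$ at the slot of this edge is the product over the whole edge times the conjugate of that product. So $\theta$ has variance $O(\mathcal V)$ on the slots too.

This verifies (M3). By Theorem~\ref{matching}, $H^*$ has a perfect matching, which completes the proof of Theorem~\ref{weighted}.\qed

\end{document}
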